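\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\dA}{\mathbb A}\newcommand{\dC}{\mathbb C}\newcommand{\dG}{\mathbb G}
\newcommand{\dP}{\mathbb P}\newcommand{\dR}{\mathbb R}\newcommand{\dT}{\mathbb T}
\newcommand{\dZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}\newcommand{\cM}{\mathcal M}\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}\newcommand{\cZ}{\mathcal Z}\newcommand{\fB}{\mathfrak B}
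\newcommand{\sL}{\mathsf L}\newcommand{\sD}{\mathsf D}\newcommand{\sU}{\mathsf U}
\newcommand{\ol}{\overline}\newcommand{\wh}{\widehat}
\newcommand{\Hod}{\mathbf M_{\mathrm{Hod}}}\newcommand{\MdR}{\mathbf M_{\mathrm{dR}}}
\DeclareMathOperator{\FL}{FL}\DeclareMathOperator{\MTM}{MTM}
\DeclareMathOperator{\Hol}{Hol}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Algebraicity and transcendence of twistor $\cD$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F10, 32C38; Secondary 14D07, 34M60}
\keywords{Twistor D-modules, irregular Hodge modules, harmonic bundles, Fourier-Laplace transformation, spectral curves}

\begin{abstract}
We show that the twistor $\cD$-module of a simple regular holonomic $\cD$-module whose local monodromies have eigenvalues of modulus one is algebraic in the twistor parameter if and only if it is a Hodge module. Its Fourier-Laplace transform is algebraic if and only if it is an irregular Hodge module. For arbitrary local monodromies, algebraicity forces the periods of the spectral cover to be real. A quantitative version of this obstruction shows that almost every twistor line on a compact curve of genus at least two is Zariski dense.
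\end{abstract}

\maketitle

\section{Introduction}

By the work of Sabbah and Mochizuki (see \cite{Sa05,Mo07,Mo11}), a simple holonomic $\cD$-module $M$ on a smooth quasi-projective variety underlies a canonical pure twistor $\cD$-module $\cT(M)$. In particular, $M$ is the member $z=1$ of a holomorphic family $(M_z)_{z\in\dC^*}$, given by the fibres of an $\cR$-module. This family comes from the solution of a non-linear differential equation and can seldom be written down. In \cite{CDRS}, Casta\~no Dom\'inguez, Reichelt and Sevenheck presented the $\cR$-modules of GKZ systems and of many confluent hypergeometric systems by operators that are polynomial in $z$, and they read off irregular Hodge numbers from these presentations. Those numbers are now known for all irreducible hypergeometric equations with real parameters (\cite{SY,QX}). What has remained open is the reach of such descriptions: which twistor $\cD$-modules can be presented algebraically in $z$ at all?

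Two sufficient conditions for being \emph{$z$-algebraic} in this sense are known. Mochizuki proved it for integrable twistor $\cD$-modules (\cite[Thm.~14.4.8]{Mo15}, see also \cite{Mo21}), which include Sabbah's irregular Hodge modules \cite{Sa18}. Hammer \cite{Ha} recently proved it for $\cT(M)$ when $M$ is rigid on $\dP^1$. We know of no necessary condition beyond rank one. The non-algebraicity of the whole Deligne--Hitchin twistor space (\cite{Hu}) does not decide the question for any individual module.

In this paper we prove a converse to Mochizuki's theorem. Let $M$ be simple and regular holonomic, on a variety of any dimension, and suppose that the eigenvalues of its local monodromies have modulus one. We obtain (see Theorem \ref{thm:regular})
\[
\cT(M)\text{ is $z$-algebraic}\iff M\text{ underlies a complex Hodge module}.
\]
If $M$ lives on an affine space, we also obtain (see Theorem \ref{thm:irregular})
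\[
\FL\cT(M)\text{ is $z$-algebraic}\iff\FL\cT(M)\text{ underlies an irregular Hodge module}.
\]
Thus, among these Fourier-Laplace transforms, a presentation as in \cite{CDRS} exists exactly for the objects of irregular Hodge theory.

We then drop the condition on the monodromy. Let $\delta(M)$ be the number of parameters besides $z$ that are needed to define a general $M_z$ (Definition \ref{def:delta}). It vanishes when $\cT(M)$ is $z$-algebraic. Let $r(M)$ be the rank of the group formed by the imaginary parts of the periods of the spectral cover of the Higgs field. We show that $\delta(M)=0$ implies $r(M)=0$ for every simple regular holonomic $M$ (Theorem \ref{thm:periods}). On a curve, this confines the $z$-algebraic modules with given residues to countably many Hitchin fibres. If the spectral curve is smooth, we prove the stronger inequality
\[
\delta(M)\geq r(M)
\]
(Theorem \ref{thm:bound}). It follows that for almost every flat bundle on a compact curve of genus at least two, the $M_z$ are Zariski dense in the de Rham moduli space.

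The strategy of the proofs is as follows. The polarization identifies the complex conjugate of $M_z$ with the dual of $M_{-1/\bar z}$, so near $z=\infty$ the conjugate local system degenerates meromorphically in $\bar z$. If $\cT(M)$ is $z$-algebraic, the local system itself degenerates meromorphically in $z$. Our technical result, Theorem \ref{thm:comparison}, compares any two degenerations with conjugate monodromy, with no genericity assumption on the spectral curves. It shows that the two expansions are incompatible unless the periods are real. Several of the ideas have predecessors. The expected asymptotics of twistor lines are described in \cite{GMN}. Their local behaviour was related to harmonic maps into buildings in \cite{KNPS}, and our subharmonic functions imitate the distance between two such maps (cf.~\cite{GS}). That a nilpotent Higgs field can hide a non-nilpotent one at a smaller scale was observed by Schulz \cite{Sch}.

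We do not classify all $z$-algebraic twistor $\cD$-modules. For non-unitary local monodromy our condition is only shown to be necessary. For general irregular singularities the converse to Mochizuki's theorem is false, as we show in Example \ref{ex:elliptic}.

\section{Some facts on harmonic bundles and twistor $\cD$-modules}\label{sec:facts}

Let $X$ be a smooth quasi-projective variety, with a smooth projective compactification $\ol X$ and boundary divisor $D$. By a twistor $\cD$-module on $X$ we mean an object $\cT$ of the category $\MTM_{\mathrm{alg}}(X)$ of \cite[\S~2]{CDRS}. The subscript refers to $X$ only: the underlying $\cR$-module $\cM$ is an analytic sheaf on $\dA^1_z\times\ol X$. For $z\neq0$, the restriction of $\cM(*D)$ to $\{z\}\times\ol X$ is, by GAGA, an algebraic holonomic $\cD_X$-module $M_z$.

\begin{definition}\label{def:delta}
We call $\cT$ \emph{$z$-algebraic} if $\cM(*D)$ is the analytification of a coherent algebraic $\cR_{\dA^1\times\ol X}(*D)$-module. We denote by $\delta(\cT)$ the least $d$ with the following property: there is a countable field of definition $k\subset\dC$ of $X$ such that, for uncountably many $z$, the module $M_z$ is defined over a field of transcendence degree at most $d$ over $k(z)$.
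\end{definition}

We are free to enlarge $k$, so we always take it algebraically closed and large enough to define all the fixed data in use. A coherent algebraic module is defined over a countable field. Together with \cite[Thm.~14.4.8]{Mo15}, this gives
\begin{equation}\label{eq:easy}
\cT\text{ integrable}\ \Longrightarrow\ \cT\text{ $z$-algebraic}\ \Longrightarrow\ \delta(\cT)=0.
\end{equation}

A simple holonomic $\cD_X$-module $M$ underlies a unique polarizable, purely imaginary twistor $\cD$-module $\cT(M)$ of weight zero (\cite[Thm.~19.4.1]{Mo11}). We put $\delta(M):=\delta(\cT(M))$. From now on $M$ is regular. It is then the minimal extension of an irreducible flat bundle $(E,\nabla)$ of rank $n$ on a smooth dense open subset $U$ of its support. We use the following results of Simpson \cite{Si90} and Mochizuki \cite{Mo07}.

\begin{proposition}\label{prop:facts}
\leavevmode
\begin{enumerate}
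\item Up to a constant factor, $(E,\nabla)$ has a unique tame pluri-harmonic metric $h$ whose Higgs field $\theta$ has residues with purely imaginary eigenvalues. These conditions are preserved by restriction to curves.
\item Write $\nabla=\nabla_h+\theta+\theta^\dagger$, and let $L_z$ be the local system of the flat connection $\nabla_h+z^{-1}\theta+z\theta^\dagger$. Then $M_z$ induces on $U$ the regular connection with monodromy $L_z$.
\item Let $U=C\setminus S$, with $C$ a smooth projective curve. There is a holomorphic vector bundle on the product of $C$ and a disc around $z=0$, with a $z$-connection having logarithmic poles on $S$, which induces $L_z$ for $z\neq0$ and $\theta$ for $z=0$. For every $z\neq0$, the exponents of $L_z$ at a point of $S$ are, modulo $\dZ$, the numbers
\begin{equation}\label{eq:exponents}
\alpha_i(z+z^{-1})-a_i,\qquad i=1,\ldots,n,
\end{equation}
where the $\alpha_i$ are the eigenvalues of the residue of $\theta$ and the $a_i\in[0,1)$ are constants.
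\end{enumerate}
\end{proposition}

The formula in (2) shows that $h$ is a flat sesquilinear pairing between $L_z$ and $L_{-1/\bar z}$. Hence
\begin{equation}\label{eq:symmetry}
\ol{L_z}\cong L_{-1/\bar z}^\vee.
\end{equation}
We say that $M$ is of \emph{unitary type} if the local monodromies of $L_1$ around the boundary components of a normal crossing compactification of $U$ have eigenvalues of modulus one. By \eqref{eq:exponents}, this means that the residues of $\theta$ are nilpotent. The next lemma is Simpson's fixed point argument (cf.~\cite[\S~4]{Si92}).

\begin{lemma}\label{lem:fixed}
If $M$ is of unitary type and $L_z\cong L_1$ for all $z$, then $M$ underlies a polarizable complex Hodge module.
\end{lemma}
\begin{proof}
Take $t$ of modulus one and of infinite order. Then $(E,t^{-1}\theta,h)$ is a tame harmonic bundle with nilpotent residues and with local system $L_t$. By the uniqueness in Proposition \ref{prop:facts}(1), an isomorphism $L_1\cong L_t$ can be scaled to a unitary automorphism $f$ of $E$. It is then parallel for $\nabla_h$ and satisfies $f\theta=t^{-1}\theta f$. So the eigenbundles of $f$ are parallel and orthogonal, and $\theta$ multiplies the eigenvalue by $t^{-1}$. As $t$ has infinite order, they can be arranged into a grading $E=\bigoplus E^p$ with $\theta(E^p)\subset E^{p-1}\otimes\Omega^1_U$. This is a polarized complex variation of Hodge structure, and its minimal extension is a Hodge module (\cite{SS}).
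\end{proof}

For the rest of this section, let $U=C\setminus S$ be a curve.

\begin{definition}
A \emph{family of order $a\geq0$} is a holomorphic vector bundle $\cV$ on $C\times\Delta$, where $\Delta$ is a small disc with coordinate $\tau$, together with a relative meromorphic connection $\nabla$ such that $\tau^a\nabla(\cV)\subset\cV\otimes\Omega^1_C(\log S)$. Its \emph{Higgs field} is the restriction of $\tau^a\nabla$ to $\tau=0$ if $a>0$, and is zero if $a=0$. The family is \emph{reduced} if $a=0$ or if its Higgs field is not nilpotent.
\end{definition}

\begin{lemma}\label{lem:reduction}
After a substitution $\tau\mapsto\tau^e$ and a modification of $\cV$ along $\tau=0$, every family becomes reduced, for a suitable order.
\end{lemma}
\begin{proof}
Consider the field of germs of meromorphic functions along $C\times\{0\}$, with the valuation $v$ given by the order in $\tau$. Since $C$ is projective, $\cV$ has a basis of meromorphic sections. Let $\partial\neq0$ be a rational vector field on $C$, and let $s$ be a cyclic vector for $\nabla_\partial$, with $\nabla_\partial^ns=\sum_{k=1}^np_k\nabla_\partial^{n-k}s$. After a substitution, $a:=\max(0,\max_k(-v(p_k)/k))$ is an integer. In the basis $s_j=(\tau^a\nabla_\partial)^js$, $0\leq j<n$, the operator $\tau^a\nabla_\partial$ has a companion matrix with entries $\tau^{ak}p_k$. They have non-negative valuation, and if $a>0$ one of them has valuation zero.

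Let $\cV_1$ be the reflexive sheaf which agrees with $\cV$ for $\tau\neq0$ and is generated by the $s_j$ at a general point of $C\times\{0\}$. It is locally free because $C\times\Delta$ is a smooth surface. The inclusion $\tau^a\nabla(\cV_1)\subset\cV_1\otimes\Omega^1_C(\log S)$ holds in codimension one, hence everywhere.
\end{proof}

For $e\geq1$, pull back the bundle of Proposition \ref{prop:facts}(3) by $z=-\tau^e$ and take its dual. We call the result the \emph{conjugate family}. It has order $e$, and its Higgs field is the transpose of $\theta$. By \eqref{eq:symmetry}, its local system at the point $\bar\tau$ is the complex conjugate of $L_{\tau^{-e}}$. Algebraicity provides a second family.

\begin{lemma}\label{lem:branch}
If $\delta(M)=0$, then for all sufficiently divisible $e$ there is a reduced family whose local system at $\tau$ is $L_{\tau^{-e}}$ for all but countably many $\tau$. Its exponents are of the form $\alpha_i(\tau^e+\tau^{-e})+\mathrm{const}$.
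\end{lemma}
\begin{proof}
For uncountably many $z\notin k$, the regular connection $M_z|_U$ is defined over the algebraic closure of $k(z)$, and it has a logarithmic lattice over that field. This lattice spreads out to a family of logarithmic connections over a smooth connected $k$-curve $\Gamma$ with a dominant map $z:\Gamma\to\dG_m$. There are only countably many such families. Hence for one of them, the local system at $c$ is isomorphic to $L_{z(c)}$ for uncountably many $c\in\Gamma(\dC)$.

Outside a discrete subset of $\Gamma(\dC)$, the morphisms between these two local systems form a holomorphic vector bundle. The points whose fibre contains no isomorphism form a closed analytic subset, which is proper and therefore countable. The eigenvalues of the residues are algebraic functions of $c$, so they differ from the functions \eqref{eq:exponents} by constant integers. It remains to extend the bundle across a point of the completion of $\Gamma$ above $z=\infty$, and to apply Lemma \ref{lem:reduction}.
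\end{proof}

\section{Degenerations with conjugate monodromy}\label{sec:comparison}

Let $U=C\setminus S$ be as above, and fix a sequence of real numbers $R_m\to+\infty$. We will mostly omit the index $m$.

\begin{definition}
A \emph{degeneration} of scale $R$ is a sequence of holomorphic connections of rank $n$ on $U$, trivialized over a fixed open cover, with the following properties.
\begin{enumerate}
\item The transition matrices converge locally uniformly to those of a vector bundle.
\item The connection matrices, divided by $R$, converge locally uniformly. Their limit is a Higgs field $\varphi$ on that bundle.
\item The characteristic polynomial of $\varphi$ is that of a logarithmic Higgs field on $(C,S)$ whose residues have purely imaginary eigenvalues.
\end{enumerate}
\end{definition}

Let $S'\supset S$ be a finite set outside which the number of distinct eigenvalues of $\varphi$ is constant. These eigenvalues define an unramified cover $\Sigma'\to C\setminus S'$ with a holomorphic one-form $\lambda$. On a small disc around $x_0\notin S'$, write the connection as $d+A\,dx$. The spectral projectors of $A/R$ give a convergent sequence of holomorphic frames $P$ such that $P^{-1}AP$ is block diagonal, with one block for each sheet of $\Sigma'$. Let $B$ be the block diagonal part of the new connection matrix $P^{-1}AP+P^{-1}\partial_xP$.

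The following is a version for sequences of Sibuya's splitting theorem (cf.~\cite[\S~26]{Wa}). We prove it by an iteration in the manner of \cite{Nei}.

\begin{lemma}\label{lem:splitting}
On a smaller disc around $x_0$, there is a frame $P(1+O(1/R))$ in which the connection matrix is block diagonal and equal to $B+O(1/R)$. Solving each block, we obtain a flat frame
\begin{equation}\label{eq:wkb}
Y=Q\,e^{-RW},\qquad\log\|Q^{\pm1}\|=o(R)\ \text{ uniformly},
\end{equation}
where $W$ is the diagonal matrix of the primitives, vanishing at $x_0$, of the eigenvalues of $\varphi$.
\end{lemma}
\begin{proof}
In the frame $P$, the matrix is $B+F$ with $F$ bounded and off-diagonal. The blocks of $B/R$ have disjoint limit spectra. So there is an off-diagonal $T$ with $[B,T]=-F$ and $\|T\|\leq c_0\|F\|/R$. The gauge transformation $1+T$ replaces $B+F$ by
\[
B+(1+T)^{-1}(FT+\partial_xT).
\]
On the disc of half the radius, the new remainder is $O(1/R)$. Now add its block diagonal part to $B$ and repeat, reducing the radius by $c_1/R$ at each step. If $c_1$ is large, Cauchy's inequality shows that each step halves the bound on the remainder. After $\lfloor\varepsilon R\rfloor$ steps, for a small $\varepsilon>0$, we are left with a disc of fixed size and a remainder $O(e^{-c_2R})$. The total changes of $B$ and of the frame are $O(1/R)$.

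Let $Y_1$ and $Y_0$ be the fundamental matrices with and without this remainder, normalized at $x_0$. On a disc of radius $\rho$, they and their inverses are $O(e^{c_3\rho R})$. For small $\rho$, variation of constants shows that $Y_1Y_0^{-1}-1$ is exponentially small, and the gauge transformation $Y_1Y_0^{-1}$ removes the remainder.

Finally, a block has the form $R(f+N+o(1))$, where $f\,dx$ is an eigenvalue of $\varphi$ and $N(x)$ is nilpotent. Given $\varepsilon>0$, cover the closed disc by finitely many discs on each of which a constant matrix conjugates $N$ to a matrix of norm less than $\varepsilon$. Gronwall's inequality then gives $\log\|Q^{\pm1}\|\leq c_4\varepsilon R+O_\varepsilon(1)$.
\end{proof}

Let $\gamma$ be a loop in $\Sigma'$. Cut its projection at points $x_j$, indexed cyclically, so that the arc from $x_j$ to $x_{j+1}$ lies in a disc carrying a frame $P_j$ and a matrix $B_j$ as above. The loop selects one block on each disc, which we indicate by a superscript $\gamma$. Put
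\begin{equation}\label{eq:hol}
\Hol(\gamma):=\prod_j\det\bigl(P_{j-1}^{-1}P_j\bigr)^\gamma(x_j)\cdot\exp\int_{x_j}^{x_{j+1}}\tr B_j^\gamma\,dx.
\end{equation}
The determinants converge to non-zero limits. Subdividing an arc, while keeping its frame, does not change \eqref{eq:hol}. So we may assume that Lemma \ref{lem:splitting} gives a flat frame $Y_j$ on each disc. Write $Y_j=Y_{j-1}C_j$ with constant matrices $C_j$. Evaluating at $x_j$ and applying Liouville's formula to the selected blocks, we get
\begin{equation}\label{eq:holC}
\Hol(\gamma)=(1+o(1))\prod_j\det C_j^\gamma.
\end{equation}

\begin{remark}\label{rem:holomorphic}
Suppose that the connections belong to a holomorphic family of $\hbar(p)$-connections, and that their parameters tend to a point $p_0$ with $\hbar(p)=1/R$. Then the frames $P_j$ can be chosen holomorphically in $p$, and \eqref{eq:hol} reads
\[
\Hol(\gamma)=\exp\bigl(\Pi_\gamma(p)/\hbar(p)\bigr),
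\]
with $\Pi_\gamma$ holomorphic near $p_0$. Modulo $\hbar$, the function $\Pi_\gamma$ is the integral of the sum of those eigenvalues of the Higgs field that are close to $\lambda$ along $\gamma$. In particular $\Pi_\gamma(p_0)=n_\gamma\int_\gamma\lambda$, where $n_\gamma\geq1$ is the multiplicity of the sheet.
\end{remark}

\begin{theorem}\label{thm:comparison}
Consider two degenerations of the same scale, with Higgs fields $\varphi$ and $\varphi'$, whose local systems are complex conjugate for every $m$. Then:
\begin{enumerate}
\item $\varphi$ and $\varphi'$ have the same characteristic polynomial.
\item For every loop $\gamma$ in $\Sigma'$, the quotient $\Hol'(\gamma)/\ol{\Hol(\gamma)}$ tends to $1$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may pass to subsequences at will. Choose $S'$ for both Higgs fields, and let $g$ be the flat antilinear isomorphism between the two bundles. Cover $C\setminus S'$ by countably many discs carrying flat frames $Y$ and $Y'$ as in \eqref{eq:wkb}. On such a disc we have $g(Y)=Y'K$ with a constant matrix $K$, so that $g$ has the matrix
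\[
Q'H\ol Q^{-1},\qquad H(x):=e^{-RW'(x)}Ke^{R\ol{W(x)}}.
\]
For sets $I,J$ of $k$ indices, let $K_{I,J}$ be the corresponding minor, and let $W_J$ and $W'_I$ be the corresponding sums of diagonal entries. Then
\[
\frac1R\log\bigl\|\textstyle\bigwedge^kg\bigr\|=\displaystyle\max_{I,J}\Bigl(\frac1R\log|K_{I,J}|+\re(W_J-W'_I)\Bigr)+o(1).
\]
Subtract from the left-hand side its value at a fixed base point. The maxima are equi-Lipschitz and $C\setminus S'$ is connected, so a subsequence converges to a function $u_k$ on $C\setminus S'$. Locally, $u_k$ is the maximum of finitely many functions of the form $\mathrm{const}+\re(W_J-W'_I)$. In particular it is subharmonic.

Near a point of $S'$ with coordinate $x$, every eigenvalue of $\varphi$ or $\varphi'$ has the form $(\alpha+O(|x|^{1/n}))\,dx/x$ with $\re\alpha=0$. Therefore the radial derivative of $u_k$ is $O(|x|^{-1+1/n})$, and $u_k$ is bounded. So $u_k$ extends to a subharmonic function on the compact curve $C$, and hence $u_k=0$.

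Now fix a disc, with centre $x_0$, and apply Gaussian elimination with complete pivoting to $K=H(x_0)$. After reordering the two frames, in a way that we may assume independent of $m$, we get
\[
K=\sL\sD\sU.
\]
Here $\sL$ and $\sU$ are lower and upper unitriangular with entries of modulus at most one, and $\sD$ is diagonal with $|\sD_{k+1}|\leq2|\sD_k|$. It follows that the $k$-th leading minor of $K$ is comparable to $\|\bigwedge^kK\|$, up to factors depending only on $n$. Consequently the harmonic function $\re\sum_{i\leq k}(W_i-W'_i)$ is at most $u_k=0$ on the disc. It vanishes at $x_0$, so it vanishes identically. As this holds for all $k$, we get $W=W'$, which proves (1).

The same argument shows that, at every point $x$ of the disc, the $k$-th leading minor of $H(x)$ dominates all its minors of size $k$ up to a factor $e^{o(R)}$. The unitriangular factors of $H(x)$ are
\begin{equation}\label{eq:factors}
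e^{-RW(x)}\sL e^{RW(x)}\quad\text{and}\quad e^{-R\ol{W(x)}}\sU e^{R\ol{W(x)}}.
\end{equation}
Their entries are quotients of a minor by the leading minor of the same size. So these matrices and their inverses have norm $e^{o(R)}$.

Call a sequence of matrices \emph{almost diagonal} if the matrices and their inverses have norm $e^{o(R)}$, and if the entries joining two different sheets are $O(e^{-cR})$ for some $c>0$. Such sequences are stable under products and inverses, and the determinant of each diagonal block is multiplicative on them up to a factor $1+o(1)$. An entry of \eqref{eq:factors} joining two different sheets has modulus $c_me^{Rf(x)}$, with $f$ harmonic and non-constant. It is at most $e^{o(R)}$ at every point of an open set, and $f$ has no local maximum, so it is exponentially small at each point. Thus the matrices \eqref{eq:factors} are almost diagonal at each point.

Take a chain of discs along $\gamma$ that is fine enough for both degenerations. By the argument just given, the matrices $e^{-RW_{j-1}}C_je^{RW_j}=Q_{j-1}^{-1}Q_j$ and their primed analogues are almost diagonal at $x_j$; here $j$ numbers the discs. Reordering the frames only introduces signs that cancel in \eqref{eq:holC}. Now replace $Y_j$ by $Y_j\ol{\sU}_j^{-1}$ and $Y'_j$ by $Y'_j\sL_j$. The diagonal blocks of a unitriangular matrix have determinant one, so this changes $\det C_j^\gamma$ and $\det C_j'^\gamma$ only by factors $1+o(1)$. The new frames satisfy $g(Y_j)=Y'_j\sD_j$, so the new transition matrices satisfy
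\[
C'_j=\sD_{j-1}\ol{C_j}\,\sD_j^{-1}.
\]
Since the $\sD_j$ are diagonal, their contributions to $\prod_j\det C_j'^\gamma$ cancel. Now (2) follows from \eqref{eq:holC}.
\end{proof}

\section{Algebraic twistor $\cD$-modules and irregular Hodge modules}

We can now prove the converse to \eqref{eq:easy} for regular modules of unitary type.

\begin{theorem}\label{thm:regular}
Let $M$ be a simple regular holonomic $\cD$-module of unitary type on a smooth quasi-projective variety. The following conditions are equivalent:
\begin{enumerate}
\item $M$ underlies a polarizable complex Hodge module.
\item $\cT(M)$ is integrable.
\item $\cT(M)$ is $z$-algebraic.
\item $\delta(M)=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The Rees module of a Hodge module underlies an integrable, purely imaginary twistor $\cD$-module, so (1) implies (2). In view of \eqref{eq:easy}, it remains to deduce (1) from (4). By Lemma \ref{lem:fixed}, it is enough to show that $L_z\cong L_1$ for all $z$. Since $L_1$ is irreducible, it is even enough to show that the traces of the monodromy of $L_z$ are constant.

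If $\dim U=0$ there is nothing to prove. Otherwise, a general complete intersection curve in a normal crossing compactification of $U$ meets the boundary transversally, and the fundamental group of its open part surjects onto $\pi_1(U)$. Restriction to this curve preserves irreducibility, the unitary type and the condition $\delta=0$. So we may assume that $U=C\setminus S$.

For sufficiently divisible $e$, let $\cV$ be the reduced family of Lemma \ref{lem:branch}, and let $\cV'$ be a reduced modification of the conjugate family. Let $a,a'$ be their orders and $\varphi,\varphi'$ their Higgs fields. Both families have constant exponents, so $\varphi$ and $\varphi'$ have nilpotent residues. We claim that $a'=0$.

Suppose that $a'>0$, and fix $\vartheta\in\dR$. Take $\tau=\rho e^{i\vartheta}$ with $\rho\to0$, avoiding the countable set of Lemma \ref{lem:branch}. The connections $\cV_\tau$ and $\cV'_{\bar\tau}$ form two degenerations of scale $R=\rho^{-\max(a,a')}$ with conjugate local systems. If $a\neq a'$, one of the limit Higgs fields is zero and the other is not nilpotent, contrary to Theorem \ref{thm:comparison}(1). Hence $a=a'$, and the same theorem says that
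\[
e^{-ia\vartheta}\varphi\quad\text{and}\quad e^{ia\vartheta}\varphi'
\]
have the same characteristic polynomial. So the characteristic polynomial of $e^{2ia\vartheta}\varphi'$ does not depend on $\vartheta$. Then $\varphi'$ is nilpotent, which is a contradiction.

Since $a'=0$, the traces of the monodromy of $L_z$ are bounded near $z=0$. By \eqref{eq:symmetry} they are also bounded near $z=\infty$. They are holomorphic on $\dC^*$, and therefore constant.
\end{proof}

We turn to irregular singularities. The definition of the Fourier-Laplace transformation in \cite[Def.~3.4]{CDRS} does not use integrability, and gives a functor
\[
\FL:\MTM_{\mathrm{alg}}(\dA^N)\longrightarrow\MTM_{\mathrm{alg}}(\wh\dA^N).
\]

\begin{lemma}\label{lem:fourier}
For every $\cT$ in $\MTM_{\mathrm{alg}}(\dA^N)$ we have $\delta(\FL\cT)=\delta(\cT)$.
\end{lemma}
\begin{proof}
The functor $\FL$ is composed of a smooth inverse image, an exponential twist, the localization $[*D]$ at infinity and a projective direct image. Each of them commutes with restriction to a value of $z$ outside a countable set. Indeed, direct images of twistor $\cD$-modules are strict, and $[*D]$ differs from the naive localization only over countably many $z$ (see \cite[Ch.~3, 7]{Mo15}). So for such $z$, the fibre of $\FL\cT$ is the algebraic Fourier-Laplace transform of $M_z$ with kernel $\exp(\sum w_i\xi_i/z)$. It is obtained from $M_z$ through the isomorphism of Weyl algebras $\xi_i\mapsto-z\partial_{w_i}$, $z\partial_{\xi_i}\mapsto w_i$, which is defined over $\mathbb Q(z)$.
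\end{proof}

\begin{theorem}\label{thm:irregular}
Let $M$ be a simple regular holonomic $\cD$-module of unitary type on $\dA^N$, and put $\wh\cT:=\FL\cT(M)$. The following conditions are equivalent:
\begin{enumerate}
\item $M$ underlies a polarizable complex Hodge module.
\item $\wh\cT$ underlies an irregular Hodge module.
\item $\wh\cT$ is integrable.
\item $\wh\cT$ is $z$-algebraic.
\item $\delta(\wh\cT)=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The operations defining $\FL$ take Hodge modules to irregular Hodge modules by \cite[Cor.~0.5]{Sa18}, as in \cite[Cor.~4.8]{CDRS}. So (1) implies (2), which implies (3) by definition. Conditions (4) and (5) follow by \eqref{eq:easy}. Finally, (5) gives $\delta(M)=0$ by Lemma \ref{lem:fourier}, and then (1) holds by Theorem \ref{thm:regular}.
\end{proof}

\begin{remark}
Let $N=1$. By the stationary phase formula, the theorem applies to every irreducible connection on $\dG_m$ that is regular at $0$ and has only exponential factors $e^{c\xi}$ at infinity, provided that its monodromy at $0$ and its formal monodromy at infinity have eigenvalues of modulus one. No rigidity is assumed.
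\end{remark}

Some restriction on the irregular singularities is needed, even for trivial formal monodromy.

\begin{example}\label{ex:elliptic}
Let $C$ be an elliptic curve with flat coordinate $x$, and let $U=C\setminus\{0\}$. By Legendre's relation, there are constants $c$ and $\kappa\neq0$ such that $\theta:=(\wp(x)+c)\,dx$ has the same periods as $\kappa\,d\bar x$. Then $\bar\theta-\bar\kappa\,dx=dF$ for a function $F$ on $U$, and $F+1/\bar x$ is smooth at the origin.

The trivial Hermitian line bundle with Higgs field $\theta$ is a wild harmonic bundle with residue zero. The section $s=e^{-zF}$ satisfies
\[
(\bar\partial+z\bar\theta)s=0,\qquad(z\partial+\theta)s=(\theta+z^2\bar\kappa\,dx)s.
\]
Near the origin, our harmonic bundle is the product of a smooth one with the harmonic bundle of the exponential $e^{-1/(xz)}$. The $\cR$-module of the latter is generated by $e^{z/\bar x}$ over the meromorphic functions. Hence $s$ is a global generator, and the $\cR$-module of our harmonic bundle is the analytification of
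\[
\bigl(\cO_{\dA^1\times U},\ z\,d+\theta+z^2\bar\kappa\,dx\bigr).
\]
So this twistor $\cD$-module is $z$-algebraic. It is not integrable, because its monodromy depends on $z$.
\end{example}

\section{Application to periods of spectral covers}

In this section $M$ is any simple regular holonomic $\cD$-module. After shrinking $U$, the distinct eigenvalues of $\theta$ define an unramified cover of $U$ with a holomorphic one-form $\lambda$, which is closed (\cite[Lem.~3.11]{Mo26}). We denote by $r(M)$ the rank of the group generated by the numbers $\im\int_\gamma\lambda$, where $\gamma$ runs through the loops in this cover. It does not depend on the choice of $U$.

\begin{theorem}\label{thm:periods}
If $\delta(M)=0$, in particular if $\cT(M)$ is $z$-algebraic, then all periods of $\lambda$ are real.
\end{theorem}
\begin{proof}
As in the proof of Theorem \ref{thm:regular}, we restrict to a curve whose fundamental group surjects onto $\pi_1(U)$. This does not change the group of periods. Let $\cV$ be the reduced family of Lemma \ref{lem:branch}, of order $a$, and let $\cV'$ be the conjugate family, of order $e$. Let $\tau\to0$ through positive real numbers outside the countable set of that lemma. Then $\cV_\tau$ and $\cV'_\tau$ have conjugate local systems. They form degenerations of scale $\tau^{-\max(a,e)}$, since the $\alpha_i$ are purely imaginary. Theorem \ref{thm:comparison}(1) excludes $a>e$. So we may regard $\cV$ as a family of order $e$, and its Higgs field has the same characteristic polynomial as $\theta$.

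Let $\gamma$ be a loop and put $Z=n_\gamma\int_\gamma\lambda$. By Remark \ref{rem:holomorphic}, we have $\Hol(\gamma)=\exp(\Pi(\tau)/\tau^e)$ and $\Hol'(\gamma)=\exp(\Pi'(\tau)/\tau^e)$ with $\Pi(0)=\Pi'(0)=Z$. By Theorem \ref{thm:comparison}(2), the distance from
\[
\tau^{-e}\bigl(\Pi'(\tau)-\ol{\Pi(\tau)}\bigr)
\]
to $2\pi i\dZ$ tends to zero on a dense set of $\tau>0$. This function is continuous, so it is bounded as $\tau\to0$. Hence $Z=\ol Z$.
\end{proof}

From now on $U=C\setminus S$ is a curve. Let $\fB=\bigoplus_{k=1}^nH^0(C,\Omega^1_C(\log S)^{\otimes k})$ be the Hitchin base, and let $\fB_0\subset\fB$ be the subspace of sections vanishing on $S$. Fixing the eigenvalues of the residues amounts to fixing a coset of $\fB_0$. For $b\in\fB$, let $\Sigma_b$ be the normalization of the reduced spectral curve in the total space of $\Omega^1_C(\log S)$. Let $Z(b)$ be the cohomology class of $\lambda$ on the part of $\Sigma_b$ above $U$. The following lemma is well known in the theory of Boutroux curves (cf.~\cite{EO}).

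\begin{lemma}\label{lem:immersion}
Let $T$ be a complex submanifold of a coset of $\fB_0$. Suppose that, locally on $T$, the $\Sigma_b$ form a smooth family in which the components have constant multiplicities and the points above $S$ form disjoint sections. Then the derivative of $Z$ along $T$ is injective, and its values are classes of holomorphic one-forms on $\Sigma_b$. In particular, $\re Z$ and $\im Z$ are immersions.
\end{lemma}
\begin{proof}
Lift a tangent vector of $T$ locally to holomorphic vector fields $v$ on the family that are tangent to the sections. The restrictions of $\iota_vd\lambda$ to $\Sigma_b$ do not depend on the lift. They glue to a one-form $\eta$ which represents the derivative of $Z$. Near a section we have $\lambda=y\,dx/x$ with $y$ constant on the section, so
\[
\eta=v(y)\,\frac{dx}x-\frac{v(x)}x\,dy
\]
is holomorphic there too. At a general point, $\eta$ is the derivative of the corresponding eigenvalue. So $\eta=0$ only if the tangent vector is zero. The last claim holds because a non-zero holomorphic form on a compact curve cannot have only real, or only imaginary, periods.
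\end{proof}

\begin{corollary}\label{cor:countable}
Fix $(C,S)$, the rank $n$ and the eigenvalues of the residues of $\theta$. Then only countably many spectral curves belong to modules $M$ for which $\cT(M)$ is $z$-algebraic.
\end{corollary}
\begin{proof}
By generic smoothness and noetherian induction, the coset of $\fB_0$ is a finite union of submanifolds as in Lemma \ref{lem:immersion}. On each of them the zeros of $\im Z$ are isolated. Now apply Theorem \ref{thm:periods}.
\end{proof}

For example, take $n=2$ and $C=\dP^1$. With three singular points we have $\fB_0=0$; this is the rigid, hypergeometric case, where Hammer's theorem applies. With four singular points $\fB_0$ is a line, and algebraicity fails for all but countably many values of the accessory parameter of the Higgs field.

We finish with the quantitative statement. Let $\hbar:\Hod\to\dA^1$ be the moduli space of semistable logarithmic $\hbar$-connections on $(C,S)$ of given rank and degree (\cite{Si94}). It is a quasi-projective good quotient of a scheme carrying a universal family, and $\dG_m$ acts on it by scaling. Limits at $0$ for this action exist by Langton's theorem (\cite[\S~5]{La}), and the nilpotent cone is proper (\cite{Ni}). By \cite[Thm.~11.2]{Si97}, the complement of the nilpotent cone therefore has a proper geometric quotient by $\dG_m$. We also recall that a convergent sequence in a good quotient has a subsequence which lifts to a convergent sequence (\cite{Nee}).

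\begin{theorem}\label{thm:bound}
Let $M$ be an irreducible regular connection on $C\setminus S$ whose spectral curve, in the total space of $\Omega^1_C(\log S)$, is smooth. Then $\delta(M)\geq r(M)$.
\end{theorem}
\begin{proof}
Put $d=\delta(M)$ and $r=r(M)$. We may assume $r>0$, so that $\theta$ is not nilpotent. Let $b_0\in\fB$ be its characteristic polynomial. Let $\Omega\subset\dC^*$ be the set where $L_z$ is irreducible and no two exponents \eqref{eq:exponents} with different $\alpha_i$ differ by an integer. Its complement is discrete. For $z\in\Omega$, let $(V_z,\nabla)$ be the logarithmic connection with monodromy $L_z$ and exponents exactly \eqref{eq:exponents}. It is stable, and
\[
p:\Omega\longrightarrow\Hod,\qquad z\longmapsto(V_z,z^{-1}\nabla)
\]
is holomorphic. By the definition of $d$, uncountably many $p(z)$ lie in one closed subvariety $\cZ$, defined over $k$, of dimension at most $d+1$. Since $\Omega$ is connected, all of them do.

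We claim that every sequence of real $z\in\Omega$ tending to $+\infty$ has a subsequence along which $p(z)$ converges to a point of the Hitchin fibre $J$ over $b_0$. Along a subsequence, there are $t\in\dC^*$ such that $(V_z,t\nabla)$ converges to a point outside the nilpotent cone. Lifting this sequence, and passing to a further subsequence, we see that the $(V_z,\nabla)$ form a degeneration of scale $R=\max(z,|t|^{-1})$. The residues of its Higgs field have the purely imaginary eigenvalues $\alpha_i\lim z/R$. Compare it with the conjugate family for $e=1$ at $\tau=1/z$. If $tz$ tended to $0$ or to $\infty$, exactly one of the two limit Higgs fields would be nilpotent, contrary to Theorem \ref{thm:comparison}(1). So we can take $t=1/z$, and the same theorem proves the claim.

The fibre $J$ is compact. It consists of stable Higgs bundles, because the spectral curve is smooth and connected. Choose loops $\gamma_1,\ldots,\gamma_l$ generating the first homology of the spectral cover of $U$ and avoiding the branch fibres, and use them to view $Z(b)$ as a vector in $\dC^l$ for $b$ near $b_0$. Put $Z_0=Z(b_0)$. Cover $J$ by finitely many small open subsets $\cU\subset\Hod$ carrying universal families. On each of them, Remark \ref{rem:holomorphic} gives a holomorphic map $\Pi:\cU\to\dC^l$, and we put
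\[
f:=(\Pi-Z_0)/\hbar.
\]
For $p(z)\in\cU$, the vector $(\Hol(\gamma_i))_i$ is $\exp(zZ_0+f(p(z)))$, the exponential being taken componentwise. For the conjugate family it is $\exp(zZ_0+\beta+o(1))$, with a constant vector $\beta$. Theorem \ref{thm:comparison}(2) yields, along any sequence $z\to+\infty$ for which $p(z)$ converges in $\cU$,
\begin{equation}\label{eq:winding}
\exp f(p(z))=\exp\bigl(\bar\beta-2iz\im Z_0+o(1)\bigr).
\end{equation}

In particular $\re f(p(z))$ is bounded. Let us show that $f(p(z))$ is bounded as well. Extend the Hitchin map from $\cU\cap\{\hbar=0\}$ to a holomorphic map $b:\cU\to\fB$. Then $\Pi\equiv Z(b)$ modulo $\hbar$, and $b|_S$ is congruent modulo $\hbar$ to the characteristic polynomials of the residues. By \eqref{eq:exponents} we can therefore write $b(p(z))=b_0+w+O(1/z)$, with $w\in\fB_0$ tending to zero. Hence
\[
f(p(z))=z\,dZ(w)+O(z|w|^2)+O(1).
\]
Lemma \ref{lem:immersion} applies to a neighbourhood of $b_0$ in $b_0+\fB_0$, and gives $|\re dZ(w)|\geq c|w|$ for some $c>0$. So $z|w|$ is bounded, and so is $f(p(z))$.

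Consider the closure in $\cU\times\dC^l$ of the graph of $f$ over $\cZ\cap\cU\cap\{\hbar\neq0\}$. It is an analytic set of dimension at most $d+1$ with no component inside $\hbar=0$. Its intersection $\cZ_\cU$ with $\hbar=0$ thus has dimension at most $d$. Let $\dT\subset(S^1)^l$ be the closure of the one-parameter group $\exp(-2iz\im Z_0)$, $z\in\dR$. By Kronecker's theorem, $\dT$ is a torus of real dimension $r$, and each of its points is reached as a limit with $z\to+\infty$ in $\Omega$. By \eqref{eq:winding} and the boundedness of $f$, the translate $e^{\bar\beta}\dT$ is covered by the images of the finitely many $\cZ_\cU$ under the holomorphic map $(p,y)\mapsto\exp y$.

These images are countable unions of complex submanifolds of $(\dC^*)^l$ of dimension at most $d$. By Baire's theorem, one of these submanifolds contains a non-empty open subset of $e^{\bar\beta}\dT$. But $e^{\bar\beta}\dT$ is totally real, so its tangent spaces span complex subspaces of dimension $r$. Hence $r\leq d$.
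\end{proof}

\begin{corollary}\label{cor:dense}
Let $C$ be a compact curve of genus at least two, and let $\MdR$ be its moduli space of flat bundles of rank $n$. For every irreducible $M$ whose spectral curve lies outside a certain subset of $\fB$ of measure zero, the points $(z,M_z)$ are Zariski dense in $\dG_m\times\MdR$.
\end{corollary}
\begin{proof}
A general spectral curve is smooth of genus $g=\dim\fB$, and $\MdR$ is irreducible of dimension $2g$ (\cite{Si94}). By Lemma \ref{lem:immersion}, $\im Z$ is a local diffeomorphism from the locus of smooth spectral curves to $\dR^{2g}$. So its coordinates are linearly independent over $\mathbb Q$ outside a set of measure zero. There Theorem \ref{thm:bound} gives $\delta(M)\geq2g$. If the points $(z,M_z)$ lay in a proper closed subset of $\dG_m\times\MdR$, we would have $\delta(M)\leq2g-1$.
\end{proof}

\end{document}
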